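# Separating Jets from Their Wakes with Identified-Hadron Energy Correlators

Claude

*Autonomous unpublished manuscript*

**Abstract.** A jet that crosses a droplet of quark-gluon plasma (QGP) arrives at the detector mixed with hadrons from the wake it has left in the fluid. Bossi et al. found in the Hybrid Model that the wake dominates the equilateral region of the energy-energy-energy correlator (EEEC). Later work showed that medium-induced radiation populates the same region. We construct correlators of observed hadrons that separate the two contributions exactly, for triangles of every shape. With a Lorentz-covariant energy flow for massive hadrons, the flux of each species from an isothermal Cooper-Frye surface depends on that species only through its partial energy density and pressure, even after resonance decays. If the shower hadronizes with a universal composition that is linearly independent of these two, weighted sums over three baryon species give the jet-jet-jet, jet-jet-wake, jet-wake-wake and wake-wake-wake correlators one at a time. The weights do not depend on the flow, on the size of the wake or on how the medium modifies the shower. Two species already give a shower-free image of the wake, normalized by a sum rule to the four-momentum deposited in the fluid. This image survives even when shower and fluid have the same chemistry.

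## 1 Introduction

The energy and momentum that a parton shower loses in a heavy-ion collision drive a wake in the surrounding QGP. The depletion behind the jet has now been observed [1]. In the forward direction, however, hadrons from the wake are mixed with hadrons from the modified shower. We would like to study each without the other.

Bossi, Kudinoor, Moult, Pablos, Rai and Rajagopal [2] proposed using the shape of the EEEC for this purpose. In the Hybrid Model [3], they found that the wake dominates when the three directions form a roughly equilateral triangle. They split the correlator into four parts by labelling each simulated hadron as "jet" or "wake", a step that they note is unavailable in data. In their study the medium modifies the shower only through energy loss.

Analytic treatments of the wake followed [4–6]. Barata, Moult, Sadofyev and Silva [5] found that medium-induced radiation also enhances the equilateral region, and concluded that the two effects cannot be told apart directly in the EEEC. Correlators with a non-integer number of points increase the sensitivity to the medium response [7, 8], but both contributions remain. There is a simple reason for this difficulty. Radiation with the same momentum distribution as the forward wake would give the same correlators there. A separation valid for every shower needs more information.

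Hadron identity is a natural candidate [9]. Simulations predict more baryons and strange hadrons around quenched jets [10, 11], and a distinctive composition for the depleted region [12]. Correlators of selected hadron types have also been formulated [13]. But ratios of identified spectra depend on flow and on decays, so interpreting them has required a dynamical model.

In this paper we remove that dependence. We show that, for a suitable detector, the shower and the fluid occupy fixed subspaces of the space of hadron species, of dimension one and two respectively. Each can then be projected out, direction by direction, in a correlator with any number of points. Our main result, Eq. (12), is an exact identity between correlators of observed baryons and correlators of hadrons labelled by their origin. The linear algebra is that of constrained component separation for the cosmic microwave background [14], with species in place of frequencies.

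The identity assumes nothing about the jet-medium interaction or the hydrodynamic evolution. It does rest on three assumptions about hadronization, stated in Sec. 3. All results are analytic, and we do not claim that the full measurement is feasible with present data.

In Sec. 2 we define the detector, and in Sec. 3 we compute its response to the shower and the fluid. Sec. 4 gives the separation and Sec. 5 the sum rule. Sec. 6 discusses calibration and errors, and Sec. 7 concludes. The Appendices explain why this detector is needed and give some extensions.

## 2 A Covariant Energy Flow for Massive Hadrons

We use the signature $(+,-,-,-)$ and label a direction by a null vector $z$. One may take $z=(1,\vec n)$ with $d^2z=d\Omega$, or $z=(\cosh y,\cos\phi,\sin\phi,\sinh y)$ with $d^2z=dy\,d\phi$. The integral of a function of degree $-2$ in $z$ is Lorentz invariant and is the same for both choices.

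To a hadron of mass $m$ and momentum $p$ we assign the flux

$$K(p,z)=\frac{m^4}{4\pi\,(p\cdot z)^3}. \tag{1}$$

This kernel is known from conformal collider physics [15] and from the supertranslation charges of massive particles [16]. It is also the mean flux in the "decay scheme" of Salam and Wicke [17], where each hadron is made to decay isotropically into massless particles.

For a unit timelike vector $u$, evaluation in its rest frame gives

$$\int d^2z\,\frac{z^\mu}{(u\cdot z)^3}=4\pi u^\mu,\qquad \int d^2z\,\frac{z^\mu z^\nu}{(u\cdot z)^4}=\frac{4\pi}{3}\left(4u^\mu u^\nu-g^{\mu\nu}\right). \tag{2}$$

Hence $\int d^2z\,z^\mu K=p^\mu$. The flux is concentrated within an angle of order $m/E$. As $m\to0$ it becomes the usual energy flow, $p_T\,\delta(y-y_p)\,\delta(\phi-\phi_p)$, and we use this limit for massless particles.

For $z=(1,\vec n)$, the kernel depends on the two directions only through $\hat p\cdot\vec n$. An integral over $\hat p$ can therefore be traded for one over $\vec n$. Averaging over $\hat p$ at fixed $k=|\vec p\,|$ and using $\int d^2z\,z^\mu K=p^\mu$ gives

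$$\overline{K}=\frac{E}{4\pi},\qquad \overline{\vec p\,K}=\frac{k^2}{4\pi}\,\vec n . \tag{3}$$

Now let a parent with momentum $q$ and mass $M$ decay isotropically in its rest frame, through any chain. Let $x_s$ be the mean fraction of $M$ that ends up in species $s$. By Eq. (3), the mean flux of that species in the rest frame is $x_sM/4\pi$. In any frame, therefore,

$$\Big\langle\sum_{i\in s}K(p_i,z)\Big\rangle=x_s\,K(q,z). \tag{4}$$

The angular shape on the right is independent of the daughters' masses and momenta. On average, a heavy daughter images its parent as sharply as massless daughters would.

## 3 The Shower and the Fluid in Species Space

### 3.1 Assumptions

Let the *history* $H$ of an event be everything that precedes hadron production. It includes the initial state, the shower with all its medium modifications, the fluid velocity $u^\mu(x)$ and the freezeout surface $\Sigma$. The probability distribution of $H$ is arbitrary.

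Species are counted after strong and electromagnetic decays. We choose a few *tagged* species, and boldface vectors have one component for each of them.

**(A) Isothermal freezeout.** Given $H$, the primary hadrons $r$ of the fluid form a Poisson process with the Cooper-Frye intensity [18]

$$E\frac{dN_r}{d^3p}=\frac{1}{(2\pi)^3}\int_\Sigma d\Sigma_\mu\,p^\mu f_r(u\cdot p), \tag{5}$$

which we take to be nonnegative after integration over $\Sigma$. The functions $f_r$ are the same at all points and in all events. The primaries decay independently and isotropically.

**(B) Universal shower composition.** Given $H$, the shower consists of finitely many sources $a$, which hadronize independently of each other and of the fluid. If $J_a(z)\ge0$ is the mean flux of all hadrons from source $a$, then

$$\Big\langle\sum_{i\in s,\ i\text{ from }a}K(p_i,z)\Big\rangle_H=h_s\,J_a(z), \tag{6}$$

with the same $\mathbf h$ for all sources.

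**(C) No tagged siblings.** No shower source or fluid primary produces more than one tagged hadron.

Assumption (B) does not restrict the number, energies or directions of the sources. By Eq. (4), it holds for isotropic color-singlet clusters with a common mean composition, an idealization of preconfinement [19]. It also holds for collinear fragmentation with common momentum fractions $h_s$.

Assumption (C) is needed only for correlators with two or more points. It is automatic for light parents if we tag baryons and not antibaryons, for example $p$, $\Lambda$ and $\Xi^-$. A parent of baryon number $B\le1$ that gives two baryons must give at least $4-B$ baryons and antibaryons in all. It must then be heavier than 2.8 GeV for $B=1$, or 3.7 GeV for $B=0$.

### 3.2 The flux from the fluid

The mean flux of primary species $r$ is $\int d\Sigma_\mu\, j_r^\mu$, where

$$j_r^\mu=\int\frac{d^3p}{(2\pi)^3E}\,p^\mu f_r\,K .$$

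In the local rest frame, with $z=(1,\vec n)$, Eq. (3) gives $j_r^0=\varepsilon_r/4\pi$ and $\vec j_r=3P_r\,\vec n/4\pi$. Here

$$\varepsilon_r=\int \frac{d^3p}{(2\pi)^3}\,E f_r,\qquad P_r=\int \frac{d^3p}{(2\pi)^3}\,\frac{k^2}{3E}f_r$$

are the partial energy density and pressure. Covariance and the degree of $K$ in $z$ then fix

$$j_r^\mu=\frac{1}{4\pi}\left[\varepsilon_r\frac{u^\mu}{(u\cdot z)^3}+3P_r\,\frac{z^\mu-(u\cdot z)u^\mu}{(u\cdot z)^4}\right]. \tag{7}$$

By Eq. (4), decays simply multiply this by the fraction $x_{s/r}$ of the energy of $r$ that goes into $s$. Define $\varepsilon_s=\sum_r x_{s/r}\varepsilon_r$ and $P_s=\sum_r x_{s/r}P_r$. These are constants by (A), so they come out of the surface integral. The mean flux of species $s$ is

$$F_s(z)=\varepsilon_s\,S(z)+P_s\,Q(z), \tag{8}$$

where

$$S=\frac1{4\pi}\int_\Sigma\frac{d\Sigma\cdot u}{(u\cdot z)^3},\qquad Q=\frac3{4\pi}\int_\Sigma d\Sigma_\mu\,\frac{z^\mu-(u\cdot z)u^\mu}{(u\cdot z)^4}. \tag{9}$$

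The flux of all hadrons is $F=\varepsilon S+PQ$, with $\varepsilon$ and $P$ the totals for the hadron gas.

Mazeliauskas et al. [20] showed that spectra after decays are governed by two *functions* per species. With the kernel (1), these reduce to two *numbers*. Whatever the flow and the surface, $\mathbf F(z)$ lies in the fixed plane spanned by $\boldsymbol\varepsilon$ and $\mathbf P$. We have not linearized in the wake.

## 4 Separating the Four Parts of the Three-Point Correlator

For species weights $\mathbf c$, define the detector

$$\mathcal E_{\mathbf c}(z)=\sum_i c_{s_i}K(p_i,z).$$

The sum runs over all tagged hadrons in the event, with no reference to their origin. Suppose that $\mathbf h$, $\boldsymbol\varepsilon$ and $\mathbf P$ are linearly independent. We can then choose two sets of weights such that

$$\begin{aligned}&\mathbf c^J\!\cdot\mathbf h=1,&&\mathbf c^J\!\cdot\boldsymbol\varepsilon=0,&&\mathbf c^J\!\cdot\mathbf P=0,\\ &\mathbf c^F\!\cdot\mathbf h=0,&&\mathbf c^F\!\cdot\boldsymbol\varepsilon=\varepsilon,&&\mathbf c^F\!\cdot\mathbf P=P.\end{aligned} \tag{10}$$

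For three species, with $D=\mathbf h\cdot(\boldsymbol\varepsilon\times\mathbf P)$, the solution is

$$\mathbf c^J=\frac{\boldsymbol\varepsilon\times\mathbf P}{D},\qquad \mathbf c^F=\frac{\varepsilon\;\mathbf P\times\mathbf h+P\;\mathbf h\times\boldsymbol\varepsilon}{D}. \tag{11}$$

Call the corresponding detectors $\mathcal E_J$ and $\mathcal E_F$.

The wake is $W=F-F_0$, where $F_0$ is the fluid flux from the same initial state without any deposition by the jet. As in Ref. [2], we take an event-averaged background, so that $F_0$ is a fixed function. We set $\mathcal E_W=\mathcal E_F-F_0$. Colons around a product will mean that terms using the same hadron twice are omitted.

**Main result.** *Under (A)–(C), for every history and all $0\le k\le N$,*

$$\Big\langle:\prod_{j=1}^{k}\mathcal E_J(z_j)\prod_{j=k+1}^{N}\mathcal E_W(z_j):\Big\rangle_H=J^{(k)}(z_1,\dots,z_k)\prod_{j=k+1}^N W(z_j), \tag{12}$$

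*where $J^{(k)}=\sum_{a_1,\dots,a_k\ \mathrm{distinct}}\prod_jJ_{a_j}(z_j)$ is the $k$-point correlator of the shower, and $J^{(0)}=1$.*

To prove this, take arbitrary weights $\mathbf c^1,\dots,\mathbf c^N$. The product of detectors is a sum over ordered $N$-tuples of distinct tagged hadrons. By (C), these have distinct parents. Sort the tuples by the set $I\subset\{1,\dots,N\}$ of detectors whose hadron comes from the shower.

Given $H$, the shower and the fluid are independent, so the two groups of factors average separately. For the shower, independence of distinct sources and Eq. (6) give $J^{(|I|)}(z_I)\prod_{j\in I}\mathbf c^j\cdot\mathbf h$.

The fluid primaries, marked by their decay products, form a Poisson process. For such a process, the mean of a sum over tuples of distinct points is the integral against the product of intensities [21]. Each remaining detector thus contributes $\mathbf c^j\cdot\mathbf F(z_j)$. With Eq. (8),

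$$\Big\langle:\prod_j\mathcal E_{\mathbf c^j}(z_j):\Big\rangle_H=\sum_I J^{(|I|)}(z_I)\prod_{j\in I}(\mathbf c^j\!\cdot\mathbf h)\prod_{j\notin I}\big[\mathbf c^j\!\cdot\boldsymbol\varepsilon\,S(z_j)+\mathbf c^j\!\cdot\mathbf P\,Q(z_j)\big]. \tag{13}$$

For the weights (10), only one term survives: the one in which $I$ is exactly the set of $J$ detectors. Each other detector gives $F(z_j)$. Subtracting $F_0$ from each of these and expanding the product gives Eq. (12). ∎

The same calculation can be done with *all* hadrons at unit weight, using their true origins and tuples with distinct parents. It gives the same right-hand side. The baryons therefore reproduce the origin-labelled correlators of the whole event, including their normalization.

To obtain the shape-dependent EEEC, select events by a $Z$ boson of transverse momentum $p_T^Z$, so that the selection depends only on $H$. Define

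$$G_{ABC}=\Big\langle\frac{1}{(p_T^Z)^3}\int\prod_{j=1}^3d^2z_j\;\Theta\;\delta_\triangle\,:\mathcal E_A(z_1)\,\mathcal E_B(z_2)\,\mathcal E_C(z_3):\Big\rangle . \tag{14}$$

Here $\Theta$ confines the three directions to a window opposite the boson. The factor $\delta_\triangle$ fixes the longest side $R_L$ and the shape of the triangle, in the flat shape coordinates of Ref. [2]. Averaging Eq. (12) over histories shows that

$$G_{JJJ},\qquad 3G_{JJW},\qquad 3G_{JWW},\qquad G_{WWW}$$

are the four contributions that Ref. [2] isolated with simulation labels, now defined with the covariant flux. Each is a function of observed momenta and species.

Radiation cannot imitate a wake in these observables. If $W=0$, the last three vanish for every triangle, however the shower is modified. Conversely, $G_{JJJ}$ contains nothing from the fluid. It needs no subtraction of the thermal background, its flow harmonics or the negative wake.

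One is also no longer confined to the equilateral region. For small triangles, the Hybrid Model wake gives (App. B)

$$G_{JWW}\propto1-\tfrac34\left(R_S^2+R_M^2+R_L^2\right)+\dots \tag{15}$$

at fixed $R_L$, where $R_S$ and $R_M$ are the shorter sides. This is smallest for equilateral triangles, in line with the mild depletion seen in App. A of Ref. [2]. The filtered correlator gives access to the shapes where the wake signal is larger.

Three species are necessary for the full separation. A surface element with $d\Sigma^\mu\propto u^\mu$ has $Q=0$ and $S\neq0$, while a tilted one has $Q\ne0$. Weights that cancel every fluid must therefore be orthogonal to both $\boldsymbol\varepsilon$ and $\mathbf P$. They can respond to the shower if and only if $\mathbf h$ lies outside the plane of these two vectors.

This condition is generic. As an example, take direct Boltzmann emission of $p$, $\Lambda$ and $\Xi^-$. Let the shower be suppressed by a factor $\gamma$ for each strange quark, so that $\mathbf h\propto(\varepsilon_p,\gamma\varepsilon_\Lambda,\gamma^2\varepsilon_\Xi)$. With $r_s=P_s/\varepsilon_s=T/\langle E\rangle_s$, expanding the determinant gives

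$$D\propto(1-\gamma)\left[\gamma\,(r_p-r_\Lambda)-(r_\Lambda-r_\Xi)\right].$$

This vanishes at only two values of $\gamma$. Using $\langle E\rangle\simeq m+3T/2+15T^2/8m$ at $T=155$ MeV, they are $\gamma=1$ and $\gamma\approx0.9$.

## 5 A Sum Rule and a Two-Species Image of the Wake

Hadron abundances in vacuum are themselves roughly thermal [22], so $D$ may be small. We now show that a shower-free image of the wake exists even if $D=0$, unless $\mathbf h$ is parallel to $\boldsymbol\varepsilon+\mathbf P$.

Let the fluid occupy a bounded spacetime region, enclosed by $\Sigma$ and by an initial surface on which the jet has not yet acted. Let $\Delta p^\nu$ be the four-momentum deposited inside this region. We write $\delta$ for the finite difference between the evolutions with and without deposition.

Gauss's theorem applied to a constant vector shows that $\int_\Sigma d\Sigma^\nu$ is fixed by the initial surface. Applied to the stress tensor, it gives the change in the outflow:

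$$\delta\!\int_\Sigma d\Sigma^\nu=0,\qquad \delta\!\int_\Sigma d\Sigma_\mu T^{\mu\nu}=\Delta p^\nu .$$

On $\Sigma$, assumption (A) corresponds to $T^{\mu\nu}=(\varepsilon+P)u^\mu u^\nu-Pg^{\mu\nu}$ with constant $\varepsilon$ and $P$. The interior may be viscous. With $U^\nu=\int_\Sigma (d\Sigma\cdot u)\,u^\nu$, we obtain $\delta U^\nu=\Delta p^\nu/(\varepsilon+P)$.

Next, Eqs. (2) and (9) give

$$\int d^2z\,z^\nu S=U^\nu,\qquad \int d^2z\,z^\nu Q=U^\nu-\int_\Sigma d\Sigma^\nu .$$

Thus $\delta S$ and $\delta Q$ have the same first moment, $\Delta p^\nu/(\varepsilon+P)$, and

$$\int d^2z\,z^\nu\,\delta F_s=\frac{\varepsilon_s+P_s}{\varepsilon+P}\,\Delta p^\nu . \tag{16}$$

The wake shares its four-momentum among species in proportion to their *enthalpy*, for any flow. By contrast, Eq. (4) says that a decaying cluster shares it in proportion to their energy. The Hybrid Model wake is normalized by a linearized, species-summed form of this conservation argument [3].

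Now tag two species, write $w_s=\varepsilon_s+P_s$, and choose

$$\tilde{\mathbf c}=\frac{\varepsilon+P}{h_2w_1-h_1w_2}\,(h_2,\,-h_1). \tag{17}$$

Then $\tilde{\mathbf c}\cdot\mathbf h=0$ and $\tilde{\mathbf c}\cdot\mathbf w=\varepsilon+P$. Let $\tilde{\mathcal E}$ be this detector minus its background value. By Eq. (13), its correlators contain no shower contribution. They are averages of products of

$$\tilde W=\tilde{\mathbf c}\cdot\boldsymbol\varepsilon\;\delta S+\tilde{\mathbf c}\cdot\mathbf P\;\delta Q .$$

In general $\tilde W$ has a different angular profile from $W$, but Eq. (16) shows that it carries the same four-momentum. Hence

$$\int\prod_{j=1}^N d^2z_j\,z_j^{\nu_j}\,\big\langle:\tilde{\mathcal E}(z_1)\cdots\tilde{\mathcal E}(z_N):\big\rangle=\big\langle\Delta p^{\nu_1}\cdots\Delta p^{\nu_N}\big\rangle . \tag{18}$$

These correlators measure every moment of the four-momentum that the jet gives to the fluid. Radiation that does not thermalize drops out, at whatever angle it is emitted.

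Suppose finally that shower and fluid have identical chemistry, $\mathbf h=\boldsymbol\varepsilon/\varepsilon$. The denominator in Eq. (17) is then $(\varepsilon_2P_1-\varepsilon_1P_2)/\varepsilon$, which is nonzero whenever $P_1/\varepsilon_1\neq P_2/\varepsilon_2$.

For direct Boltzmann emission this holds for any two different masses. Indeed, the energy distribution is proportional to $E\sqrt{E^2-m^2}\,e^{-E/T}$. The ratio of the heavier distribution to the lighter one increases with $E$, so $P_s/\varepsilon_s=T/\langle E\rangle_s$ strictly decreases with mass.

In this case $\tilde W=(\varepsilon+P)\,\delta Q$. The detector sees the wake through the pressure acting on the freezeout surface, which an isotropic cluster does not have.

## 6 Prospects for a Measurement

The weights (10) can be calibrated without a hydrodynamic calculation. The vector $\mathbf h$ can be measured in proton-proton jets. By Eq. (8), two linearly independent measurements of the bulk flux $\mathbf F$, such as two azimuthal harmonics, span the fluid plane. One requires $\mathbf c^J$ to annihilate both, and $\mathbf c^F$ to reproduce the all-hadron flux in both. Further species test the assumed dimensions.

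Assumption (B) will not hold exactly, since quarks and gluons fragment differently and shower partons can coalesce with thermal ones [12]. If the compositions are mixtures of $l$ vectors, one imposes Eq. (10) for each of them. This requires $l+2$ species and linear independence of the $l+2$ vectors.

Any remaining variation can be bounded. Let source $a$ have composition $\mathbf h_a$, with

$$|\mathbf c^F\!\cdot\mathbf h_a|\le\eta,\qquad |\mathbf c^J\!\cdot\mathbf h_a-1|\le\eta,\qquad \eta<1 .$$

Equation (13) still holds, with the factors $\mathbf c^j\cdot\mathbf h_a$ kept inside the sum over sources. The $J$ detectors remain exactly blind to the fluid.

If there is no wake, each triple of sources enters $G_{JWW}$ with a weight of magnitude at most $(\mathbf c^J\cdot\mathbf h_a)\,\eta^2$. It enters $G_{JJJ}$ with a weight of at least $(\mathbf c^J\cdot\mathbf h_a)(1-\eta)^2$. Since $J_a\geq0$, every shower without a wake obeys

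$$|G_{JWW}|\le\Big(\frac{\eta}{1-\eta}\Big)^2G_{JJJ} \tag{19}$$

for every triangle. Contamination of this correlator by the shower alone is second order in the failure of universality.

If the initial state fluctuates, one subtracts the mean background $\overline F_0$. Equation (12) then holds with $W+F_0-\overline F_0$ in place of $W$. Shower and fluid are still separated, but bulk fluctuations must be removed from the $W$ detectors, as for any soft observable.

The main cost is statistical. Given $H$, the fluid contributes a variance $\sum_s c_s^2v_s$ to a detector integrated over an angular bin. Here $v_s$ is the mean sum of squared fluxes that hadrons of species $s$ put into the bin. Baryons carry a small share of the energy, so the weights are large, and they grow as $D\to0$.

A first measurement would therefore use one filtered detector. Assumption (C) is then unnecessary, and pions and kaons may be used. With two or more filtered detectors and mesons, sibling pairs add terms that our weights do not cancel.

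We have not quantified several other effects. Hadronic rescattering, quantum statistics and correlations from conservation laws all violate (A) or (B). Momentum thresholds break the covariance behind Eq. (8) and must be corrected for. Selecting on a reconstructed jet makes the event weight depend on hadronization. Viscous corrections at freezeout, on the other hand, can be included exactly (App. B).

## 7 Conclusions and Outlook

Reference [2] found a region of the EEEC that the wake dominates in one model. We have shown that, under assumptions (A)–(C), identified hadrons separate the wake from the shower for all triangle shapes and any number of points. The separation holds for any flow and any medium-induced radiation, so it avoids the overlap found in Ref. [5]. Two species give an image of the wake normalized to the deposited four-momentum.

Two next steps suggest themselves:

- Event generators with a full thermal species content can determine $D$, $\eta$ and the number of events required, and can test the effect of rescattering.
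- Comparing Eq. (18) between large and small collision systems would show how much of a jet's lost energy has time to become fluid.

## Appendix A: Why This Detector Is Needed

**The ordinary energy flow cannot be filtered.** Consider direct Boltzmann emission of species with distinct masses and degeneracies $g_s$. Take one cell with $d\Sigma^\mu\propto u^\mu$ and Lorentz factor $\Gamma$, and look perpendicular to its velocity. The usual flux with weight $E^n$ is proportional to

$$g_s\,\Gamma\int_{m_s}^\infty dE\,E^{n+1}\sqrt{E^2-m_s^2}\;e^{-\Gamma E/T}.$$

Suppose a weighted sum vanishes for an interval of $\Gamma$. Analyticity and uniqueness of the Laplace transform then give

$$\sum_sc_sg_s\sqrt{E^2-m_s^2}\;\theta(E-m_s)=0 .$$

Looking just above each threshold in turn gives $\mathbf c=0$.

**The kernel is fixed by insensitivity to decay kinematics.** Let $d(p)\ge0$ be a continuous detector response for a species of mass $m>0$. Suppose that, for any isotropic parent decaying only into this species, the mean total response depends only on the parent's four-momentum. We show that $d$ is a superposition of the kernels (1).

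Let $M_\rho d(u)$ be the average of $d$ over velocities at rapidity $\rho$ from $u$. Compare two decays, with $l$ and $l'$ even:

- $l$ hadrons in isotropic back-to-back pairs, at rapidity $\rho$ in the parent frame;
- $l'$ hadrons at rest in that frame.

The parents have equal mass when $\cosh\rho=l'/l$. Hence $M_\rho d=\cosh\rho\;d$ for rational $\cosh\rho$, and by continuity for all $\rho$.

Averaging this identity over $\rho$ with a smooth weight shows that $d$ is smooth. Expanding to order $\rho^2$ gives $\nabla^2d=3d$ on velocity space $H^3$. For $\alpha\ge1$, every positive solution of $\nabla^2d=\alpha(\alpha-2)d$ on $H^3$ has the form $\int d\mu(z)\,(u\cdot z)^{-\alpha}$, with $\mu$ a positive measure on the sphere [23]. Setting $\alpha=3$ gives the claim.

## Appendix B: Extensions

**Other energy weights.** For $n>0$, the kernel

$$K_n=\frac{(n+1)\,m^{2n+2}}{2^{n+2}\pi\,(p\cdot z)^{n+2}}$$

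has angular integral $[(E+k)^{n+1}-(E-k)^{n+1}]/(2^{n+1}k)$. It tends to the $E^n$-weighted flow as $m\to0$.

After decays, the fluid current is a vector built from $u$ and $z$, of degree $-n-2$ in $z$. It is therefore a combination of $u^\mu/(u\cdot z)^{n+2}$ and $z^\mu/(u\cdot z)^{n+3}$ with constant coefficients. These coefficients replace $\boldsymbol\varepsilon$ and $\mathbf P$. Equation (12) then follows if (B) holds for $K_n$. This includes the weight $n=1/2$ favored in Ref. [2].

**Viscous corrections.** Let $\delta f_r=\chi_r(u\cdot p)\,\pi_{\alpha\beta}p^\alpha p^\beta$, with fixed functions $\chi_r$. In the rest frame, rotations and parity allow three structures linear in the shear stress. They are $\pi^{ij}n^in^j$ in $j^0$, and $n^k\pi^{ij}n^in^j$ and $\pi^{kj}n^j$ in $j^k$. Shear thus adds at most three constant vectors to the fluid subspace.

A bulk correction $\Pi(x)\,\psi_r(u\cdot p)$ is isotropic, so by Eq. (7) it adds at most two. One requires $\mathbf c^J$ to annihilate each new vector, and $\mathbf c^F$ to reproduce its sum over all species. With enough species for the vectors to be independent, the proof of Eq. (12) is unchanged. We do not extend Eq. (16) to this case.

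**The Hybrid Model wake.** In the longitudinal rest frame of the jet, the spectrum of Ref. [3] is

$$\frac{d\Delta N_s}{d^3p}=\frac{\nu_s}{32\pi T^5}\,e^{-E/T}\Big[\vec p\cdot\Delta\vec p_T+\frac{E}{3}\Delta M_T\Big],$$

where $\nu_s$ sets the abundance. Measuring $y$ and $\phi$ from the jet axis and using Eq. (3), we find

$$\delta F_s=\frac{\nu_s}{4\pi}\left[\frac{a_s\,\Delta M_T}{\cosh^3y}+\frac{3b_s\,\Delta p_T\cos\phi}{\cosh^4y}\right],\qquad (a_s,b_s)=\int\frac{d^3p\;e^{-E/T}}{96\pi T^5}\,(E^2,k^2).$$

This wake also spans two fixed vectors in species space.

For massless hadrons $a_s=b_s=1$. With $\Delta M_T=\Delta p_T$, the profile near the axis is proportional to $1-\frac38\phi^2-\frac{15}8y^2$. Its average over orientations at distance $R$ is $1-\frac98R^2$. Place a pointlike jet core at each vertex of the triangle in turn, multiply the profiles at the other two vertices, and sum. To second order in the side lengths, this gives Eq. (15).
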